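\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\bar{\lambda}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Global consequences of the Neimark--Sacker bifurcation and proof of chaos in a discrete dynamical model of walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A droplet bouncing on a vibrating bath can be propelled by the waves left by its earlier impacts. Gilet modeled such a \emph{walker} by a planar map with damping factor $\mu$, coupling $C$ and eigenmode $\Psi$. Rahman and Blackmore established local Neimark--Sacker (N--S) bifurcations for this map, and later derived chaos from geometric hypotheses suggested by simulations. We correct their criterion for the direction of the bifurcation and then prove global results that need no such hypotheses. Let $K=C\mu/(1-\mu)$. For $\Psi=\sin x$ and $\mu\ge 6/7$, every orbit converges up to and including the N--S threshold $K=1$, and just beyond it the invariant circles attract almost every orbit. At weak coupling attracting circles exist for $1<K<2$, and the value $2$ is sharp. For every nonconstant periodic eigenmode and every $C>0$ the map is chaotic at high memory, with topological entropy $\log\frac{1}{1-\mu}+O(1)$. We also give an explicit threshold for chaos. It is asymptotically sharp for sinusoidal modes, and it proves chaos for Gilet's test function with $\beta=\pi/3$, $C=0.05$ and all $\mu\ge0.94$.
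\end{abstract}

Keywords: walking droplets, Neimark--Sacker bifurcation, global stability, topological entropy

\section{Introduction}

Walking droplets are a macroscopic example of a particle guided by its own wave. They were discovered by Couder \textit{et al.} \cite{CPFB05}, and later experiments, such as those of Harris \textit{et al.} \cite{HMFCB13} in a circular corral, showed that irregular trajectories can build up wavelike statistics. The subject is surveyed in \cite{BO21}.

Detailed models, like the integro-differential equation of Oza \textit{et al.} \cite{ORB13}, are hard to treat rigorously. This motivated the planar maps of Shirokoff \cite{Shirokoff13} and Gilet \cite{Gilet14}. Gilet's model is
\begin{equation}
\begin{split}
w_{n+1} &= \mu[w_n+\Psi(x_n)],\\
x_{n+1} &= x_n-Cw_n\Psi'(x_n).
\end{split}
\label{Eq: model}
\end{equation}
Here $x_n$ is the position of the $n$th impact and $w_n$ is the amplitude of the eigenmode $\Psi$ just before it. The constant $C$ measures the wave-particle coupling, and the damping factor $\mu$ tends to $1$ in the limit of high memory.

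Rahman and Blackmore \cite{RB16} showed that \eqref{Eq: model} undergoes Neimark--Sacker (N--S) bifurcations at the zeros of $\Psi$, as Gilet had conjectured, and reported numerical evidence of chaos. Their theorem is local in both phase space and parameters. In \cite{RB20}, and with Joshi in \cite{RJB17}, they obtained chaotic attractors for classes of maps modeled on \eqref{Eq: model}. Those results assume a global geometric configuration, such as an attracting invariant tube that approaches a stable manifold. To our knowledge this has been checked for \eqref{Eq: model} only by simulation; see also the review \cite{RB20b}. Chaos has been proved for a different walker model in \cite{Rahman18}.

Our hypotheses involve only $\Psi$, $C$ and $\mu$. Section \ref{Sec: Basic} collects elementary facts. In Section \ref{Sec: NS} we compute the first Lyapunov coefficient, which differs from that of \cite{RB16}, and construct invariant circles far from the bifurcation. In Section \ref{Sec: Global} we make the N--S theorem global for sinusoidal eigenmodes and find where the circles are lost. In Section \ref{Sec: Chaos} we prove chaos, by which we always mean positive topological entropy. Section \ref{Sec: Test} applies the results to test functions, including the one simulated in \cite{RB16}.

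\section{Basic properties of the map}\label{Sec: Basic}

Throughout, $0<\mu<1$, $C>0$, and $\Psi$ is nonconstant, real analytic and $\ell$-periodic. Put
\[
\delta=1-\mu,\qquad K=\frac{C\mu}{\delta},\qquad u=\frac{\delta w}{\mu}.
\]
Then \eqref{Eq: model} becomes
\begin{equation}
(x_1,u_1)=F(x,u)=\bigl(x-Ku\Psi'(x),\ \mu u+\delta\Psi(x)\bigr).
\label{Eq: map}
\end{equation}
We write $\Delta f=f\circ F-f$. Let $U=2\max|\Psi|$. The compact cylinder $X=(\R/\ell\Z)\times[-U,U]$ is mapped into its interior, and every orbit enters it. We denote the topological entropy of $F$ on $X$ by $h(F)$. Along a backward orbit in $X$,
\begin{equation}
u_0=\delta\sum_{j\ge0}\mu^j\Psi(x_{-j-1}),
\label{Eq: past}
\end{equation}
so $u$ is an average of past values of $\Psi$. The analytic function
\begin{equation}
\det DF=\mu\bigl(1-Ku\Psi''(x)\bigr)+\delta K\Psi'(x)^2
\label{Eq: det}
\end{equation}
is not identically zero. Hence preimages of Lebesgue null sets are null.

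\subsection{Fixed points at zeros of the eigenmode}

If $\Psi(x_*)=0\ne\Psi'(x_*)$, we call $(x_*,0)$ a \emph{nodal} fixed point. There $DF$ has trace $1+\mu$ and determinant $\mu(1+C\Psi'(x_*)^2)$. The point is a sink if $K\Psi'(x_*)^2<1$ and a source if $K\Psi'(x_*)^2>1$. The transition occurs at
\begin{equation}
\mu=\mu_*:=\frac{1}{1+C\Psi'(x_*)^2}.
\label{Eq: threshold}
\end{equation}

\subsection{Fixed points at critical points of the eigenmode}

If $\Psi'(p)=0$, the line $x=p$ is invariant and is contracted to the fixed point $S_p=(p,\Psi(p))$. We call this line a \emph{wall}, and the open strip between adjacent walls a \emph{cell}. We have $DF(S_p)=\operatorname{diag}(1-K\Psi(p)\Psi''(p),\mu)$. Thus if $\Psi(p)\Psi''(p)<0$, then $S_p$ is a saddle whose local stable manifold lies in the wall.

\section{Neimark--Sacker bifurcation}\label{Sec: NS}

We use the N--S theorem in its standard form \cite{Kuznetsov}. Suppose a pair of eigenvalues leaves the unit disk transversally at $\lambda,\lb$, with $\lambda^k\neq1$ for $1\le k\le4$. Write the critical map as $z\mapsto\lambda z+\sum_{j+k\ge2} g_{jk}z^j\bar z^k/(j!k!)$ and set
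\begin{equation}
d(0)=\Re\frac{\lb g_{21}}{2}-\Re\left(\frac{(1-2\lambda)\lb^2}{2(1-\lambda)}g_{20}g_{11}\right)-\frac{|g_{11}|^2}{2}-\frac{|g_{02}|^2}{4}.
\label{Eq: d}
\end{equation}
If $d(0)<0$ the bifurcation is supercritical: just past the threshold, an invariant circle attracts all points of a parameter-independent neighborhood other than the fixed point. If $d(0)>0$ it is subcritical.

\subsection{Direction of the bifurcation}

\begin{thm}\label{Thm: local}
Let $(x_*,0)$ be a nodal fixed point, and let either $\mu$ or $C$ increase through the curve \eqref{Eq: threshold}. A Neimark--Sacker bifurcation occurs if
\begin{equation}
\hat d:=\Psi'(x_*)\Psi'''(x_*)-3(1-\mu_*)\Psi''(x_*)^2\ne0.
\label{Eq: dhat}
\end{equation}
It is supercritical if $\hat d<0$ and subcritical if $\hat d>0$.
\end{thm}

\begin{proof}
We check the three conditions. The first two are as in \cite{RB16}.
\begin{itemize}
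\item[(C.1)] The quantity $|\lambda|^2=\mu(1+C\Psi'(x_*)^2)$ has positive derivatives in $\mu$ and $C$.

\item[(C.2)] At the threshold, $\tau:=\lambda+\lb=1+\mu\in(1,2)$. Hence $0<|\arg\lambda|<\pi/3$.

\item[(C.3)] Translate $x_*$ to $0$ and put $v=u/\Psi'(0)$, $a=\Psi''(0)/\Psi'(0)$, $b=\Psi'''(0)/\Psi'(0)$. To third order the critical map is
\[
x_1=x-v\left(1+ax+\tfrac12bx^2\right),\qquad v_1=\mu v+\delta\left(x+\tfrac12ax^2+\tfrac16bx^3\right).
\]
With $x=z+\bar z$ and $v=(1-\lambda)z+(1-\lb)\bar z$ this reads
\[
(\lb-\lambda)(z_1-\lambda z)=\delta\left(\tfrac12ax^2+\tfrac16bx^3\right)+(1-\lb)v\left(ax+\tfrac12bx^2\right).
\]
Since $|1-\lambda|^2=\delta$ and $(1-\lb)^2=-\delta\lb$,
\[
(g_{20},g_{11},g_{02},g_{21})=\frac{\delta}{\lb-\lambda}\bigl(3a,\ a(2-\lb),\ a(1-2\lb),\ b(3-\lb)\bigr).
\]
The first term of \eqref{Eq: d} equals $b\delta(3-\tau)/4$. For the others we use $(\lb-\lambda)^2=\tau^2-4$ and
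\[
|2-\lb|^2=|1-2\lb|^2=5-2\tau,\qquad \Re\frac{\lb(2-\lb)^2}{\lambda-1}=-\frac{\tau^3-3\tau^2-2\tau+7}{2}.
\]
They add up to
\[
-\frac{3a^2\delta^2}{4(4-\tau^2)}(\tau^3-3\tau^2-4\tau+12)=-\frac34a^2\delta^2(3-\tau).
\]
Thus $d(0)=\frac14\delta(2-\mu)(b-3\delta a^2)$, a positive multiple of $\hat d$. \qedhere
\end{itemize}
\end{proof}

The criterion in the arXiv version of \cite{RB16} is the sign of
\[
(6-\mu-\mu^2)\Psi'\Psi'''+2(32\mu-6\mu^3-21)\Psi''^2.
\]
It agrees with \eqref{Eq: dhat} when $\Psi''(x_*)=0$, but not in general. For $\Psi=1+\sin x-\cos x$, $x_*=0$ and $\mu_*=0.9$ it predicts a subcritical bifurcation, whereas $\hat d=-1.3$.

\subsection{Invariant circles away from the threshold}

On the cell containing a nodal fixed point, define
\[
L(x)=\int_{x_*}^x\frac{\Psi(t)}{\Psi'(t)}\,dt.
\]
This function increases on moving away from $x_*$ and tends to $+\infty$ at both walls. For $E>0$ let $\nu_E$ be the probability measure on $\{L<E\}$ with density proportional to $\sqrt{E-L}/|\Psi'|$, and put
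\[
\Gamma(E)=\int\left(\Psi'^2-\tfrac12\Psi\Psi''\right)d\nu_E .
\]
Note that $\Gamma(0+)=\Psi'(x_*)^2$, so the N--S threshold is $K\Gamma(0+)=1$. The next proof uses the usual combination of averaging and graph transform (cf.\ \cite[Ch.~XII]{HLW}).

\begin{thm}\label{Thm: circles}
Fix $K$, and suppose that $K\Gamma(E_0)=1$ and $\Gamma'(E_0)<0$. Then for all sufficiently small $C$, with $\mu=K/(K+C)$, the cell contains an attracting invariant circle. In the variables $x$ and $y=Ku/\sqrt{\mu C}$ it lies within $O(\sqrt C)$ of the curve $y^2/2+L(x)=E_0$.
\end{thm}

\begin{proof}
With $\eta=\sqrt{\mu C}$ the map is
\[
x_1=x-\eta y\Psi'(x),\qquad y_1=y+\eta\Psi(x)-\eta^2y/K .
\]
The flow $\dot x=-y\Psi'$, $\dot y=\Psi$ conserves $E=y^2/2+L$, and its orbits with $E>0$ are closed. Choose an angle $\theta$ with $\dot\theta=\omega(E)>0$. Taylor expansion gives $\Delta E=\eta^2f+O(\eta^3)$, where
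\[
f=\tfrac12\Psi^2+\tfrac12y^2(\Psi'^2-\Psi\Psi'')-y^2/K .
\]
Let $\langle\cdot\rangle$ denote the time average over a closed orbit. Since $\frac{d}{dt}(y\Psi)=\Psi^2-y^2\Psi'^2$ and $y^2dt=|y|\,|dx|/|\Psi'|$,
\[
\bar f(E):=\langle f\rangle=\langle y^2\rangle\bigl(\Gamma(E)-1/K\bigr).
\]
Hence $\bar f(E_0)=0$ and $\bar f'(E_0)<0$.

Adding $\eta^{j-1}(\chi_1,\chi_2)$ to the coordinates $(E,\theta)$ changes the coefficient of $\eta^j$ in the map by $(\omega\partial_\theta\chi_1,\ \omega\partial_\theta\chi_2-\omega'\chi_1)$. Doing so for $j=2,3$, we can remove the dependence on $\theta$ at these orders. Near $E_0$ we obtain
\[
E_1=E+\eta^2\bar f(E)+\eta^3f_3(E)+O(\eta^4),\qquad \theta_1=\theta+\eta\,\omega_\eta(E)+O(\eta^4),
\]
with remainders estimated in $C^1$. On a small fixed annulus about $E_0$ there are thus $\alpha,B>0$ such that
\[
|\partial_EE_1|\le1-\alpha\eta^2,\qquad |\partial_E\theta_1|\le B\eta,\qquad |\partial_\theta E_1|,\ |\partial_\theta\theta_1-1|\le B\eta^4 .
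\]
As $E_1=E_0+O(\eta^3)$ on $E=E_0$, the annulus is mapped into itself for small $\eta$, and its orbits end up within $O(\eta)$ of $E_0$.

A graph over $\theta$ with Lipschitz constant $\eta^{3/2}$ is mapped to a graph with Lipschitz constant at most
\[
\frac{(1-\alpha\eta^2)\eta^{3/2}+B\eta^4}{1-B\eta^4-B\eta^{5/2}}\le\eta^{3/2}.
\]
The vertical distance from a point to such a graph is multiplied by at most $1-\alpha\eta^2+B\eta^{5/2}<1$. So the graph transform is a contraction, and its fixed graph attracts the annulus.
\end{proof}

\section{Global dynamics for sinusoidal eigenmodes}\label{Sec: Global}

The Laplacian eigenfunctions of a one-dimensional cavity have the form $A\sin(kx+\phi)$. After an affine change of variables that replaces $C$ by $CA^2k^2$, we may take $\Psi=\sin x$, as we do throughout this section. Theorem \ref{Thm: local} gives a supercritical bifurcation at $K=1$, that is, at $\mu_*=1/(1+C)$.

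The map commutes with $(x,u)\mapsto(-x,-u)$ and $(x,u)\mapsto(x+\pi,-u)$, so all cells are equivalent to $|x|<\pi/2$. There $L=-\log\cos x$. We abbreviate $s=\sin x$ and $c=\cos x$.

\subsection{Dynamics up to and just past the threshold}

\begin{lem}\label{Lem: Lyapunov}
Let $\mu\ge6/7$ and $K\le1$. Then $Q=(-\pi/2,\pi/2)\times(-1,1)$ is mapped into itself, and
\[
V(x,u)=-\frac{K}{2\delta}\log(1-u^2)-\log\cos x-K\left(1-\frac K2\right)ux
\]
satisfies $\Delta V<0$ on $Q\setminus\{(0,0)\}$.
\end{lem}

\begin{proof}
Invariance follows from $|x_1-x|<c\le\pi/2-|x|$. Put $d=s-u$, so that $u_1=u+\delta d$, and let $G(u)=-\frac12\log(1-u^2)$.

\emph{Step 1: reduction to $K=1$.} Let $e=1-K$ and $A(K)=[L(x-Kuc)-L(x)]/K$. Then
\[
D_K:=\frac{\Delta V}{K}=\frac{\Delta G}{\delta}+A(K)+\frac{1-e^2}{2}u^2c-\frac{\delta d}{2}\bigl[(1+e)x-(1-e^2)uc\bigr].
\]
Since $\cos(x-tKuc)\le(1+t)c$,
\[
A'(K)=u^2c^2\int_0^1t\sec^2(x-tKuc)\,dt\ge\left(\log2-\tfrac12\right)u^2 .
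\]
Also $-d(x+euc)\le-\frac2\pi x^2+2|ux|+u^2\le(1+\frac\pi2)u^2$. As $\delta\le1/7$,
\[
D_K-D_1\le A(K)-A(1)-\frac{e\delta}{2}d(x+euc)\le eu^2\left[\frac12-\log2+\frac{1+\pi/2}{14}\right]\le0 .
\]
It remains to prove $D_1<0$, and by symmetry we may assume $x\ge0$. Put
\[
H(u)=G(u)-\frac{u^2}{2}=\frac{u^4}4+\frac{u^6}6+\cdots,\qquad T=A(1)+us-\frac{u^2}{2}.
\]
Then
\begin{equation}
D_1=\frac{\Delta H}{\delta}+T-\frac{1-c}{2}(u^2+\delta ud)-\frac{\delta d}{2}(x-s).
\label{Eq: D1}
\end{equation}
We will use $s^2/2\le1-c\le s^2$ and $s^3/6\le x-s\le s^3$.

\emph{Step 2: bounds on $T$.} Let $r_k=c/(\pi/2+k\pi-x)$ for $k\in\Z$. The partial fraction expansion of $\tan x$ and its derivatives give $\sum r_k=s$ (summed symmetrically), $\sum r_k^2=1$ and $\sum r_k^3=s$. The product formula for the cosine gives $A(1)=-\sum\log(1+ur_k)$. Hence
\[
T=-\frac{u^3s}{3}+\sum_kR(ur_k),\qquad R(t)=t^4\int_0^1\frac{\sigma^3\,d\sigma}{1+t\sigma}.
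\]
Let $u\ge0$. If $r_k\ge0$, then $R(ur_k)\le u^4r_k^2/4$. If $r_k<0$, then $|r_k|\le2/\pi<16/25$, and the same bound holds because
\[
\left(\tfrac{16}{25}\right)^2\int_0^1\frac{\sigma^3\,d\sigma}{1-\frac{16}{25}\sigma}\le\left(\tfrac{16}{25}\right)^2\int_0^1\sigma^3\left(1+\tfrac{16}{9}\sigma\right)d\sigma<\tfrac14 .
\]
If $u=-v<0$, then $R(ur_k)\le r_k^2R(-v)$, and $R(-v)=\int_0^vt^3(1-t)^{-1}dt\le2H(v)$. Therefore
\begin{equation}
T\le-\frac{u^3s}{3}+\frac{u^4}{4}\quad(u\ge0),\qquad T\le\frac{v^3s}{3}+2H(v)\quad(u=-v<0).
\label{Eq: T}
\end{equation}

\emph{Step 3: the sign of $D_1$.} We insert \eqref{Eq: T} into \eqref{Eq: D1} in three cases.

(i) Let $u\ge s$ and $u>0$. By convexity, $\Delta H/\delta\le-H'(u_1)(u-s)\le-\mu^3u^3(u-s)$. Thus
\[
D_1\le-\left(\mu^3-\tfrac14-\delta\right)u^3(u-s)-\tfrac1{12}u^3s<0 .
\]

(ii) Let $u=ts$ with $0\le t<1$ and $s>0$. The identity
\[
\tfrac12(1-c)(1-y^2)-y(s-y)=\left(y\cos\tfrac x2-\sin\tfrac x2\right)^2
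\]
and the bound $s-y\ge\mu d$ give $H'(y)\,d\le(1-c)y^2/(2\mu)$ for $y\in[u,u_1]$. Averaging over this interval,
\[
\frac{\Delta H}{\delta}\le\frac{1-c}{2\mu}\left(u^2+\delta ud+\tfrac13\delta^2d^2\right).
\]
Consequently
\[
D_1\le\frac{\delta s^2}{2\mu}\left(u^2+\delta ud+\tfrac13\delta d^2\right)-\frac{u^3s}{3}+\frac{u^4}{4}-\frac{\delta ds^3}{12}.
\]
Using $\delta\le1/7$, we get
\begin{align*}
\frac{12D_1}{\delta s^4}&\le7t^2+\tfrac13(1-t)(1+2t)-7t^3(4-3t)-(1-t)\\
&=(1-t)\left[7t^2(1-3t)-\tfrac23(1-t)\right].
\end{align*}
This is clearly negative for $t\ge1/3$. For $t<1/3$ it is negative because $7t^2(1-3t)\le28/243<4/9$.

(iii) Let $u=-v<0$. Since $|u_1|\le\max(\mu v,\delta s)$, we have $H(u_1)\le\mu^4H(v)+H(\delta s)$. Moreover $(1-\mu^4)/\delta>16/5$ and $H(\delta s)\le\delta^2s^4/192$. Thus
\[
\frac{\Delta H}{\delta}+T\le-\frac{3v^4}{10}+\frac{v^3s}{3}+\frac{\delta s^4}{192}.
\]
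Because $v(\delta s-\mu v)\le\delta s^2/24$, the remaining terms of \eqref{Eq: D1} satisfy
\[
\frac{1-c}{2}v(\delta s-\mu v)-\frac\delta2(s+v)(x-s)\le\frac{s^2v(\delta s-\mu v)}{4}+\frac{\delta s^4}{96}-\frac{\delta(s+v)s^3}{12}.
\]
Adding these, and using $\mu/4>\frac1{10}+\frac19$ and $\frac{13}{192}>\frac1{15}$, we find
\[
D_1\le-v^2\left(\frac{3v^2}{10}-\frac{vs}{3}+\frac{s^2}{10}\right)-s^2\left(\frac{v^2}{9}-\frac{\delta vs}{6}+\frac{\delta s^2}{15}\right).
\]
Both quadratic forms are positive definite, so $D_1<0$.
\end{proof}

The lemma turns the local bifurcation into a global one. A result analogous to part (a) below was proved for the delayed Ricker map, with computer assistance, in \cite{BGK13}.

\begin{thm}\label{Thm: global}
Let $\Psi=\sin x$.
\begin{itemize}
\item[(a)] If $6/7\le\mu\le\mu_*$, then every orbit converges to a fixed point, and almost every orbit converges to a nodal one. For sufficiently small $C$ this holds for all $\mu\le\mu_*$.
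\item[(b)] If $C\le1/6$, there is $\mu_1>\mu_*$ such that for $\mu_*<\mu<\mu_1$ every orbit converges to a fixed point or to one of the Neimark--Sacker circles. Almost every orbit converges to a circle.
\end{itemize}
In both cases $h(F)=0$.
\end{thm}

\begin{proof}
(a) Since $V\to\infty$ at $\partial Q$, Lemma \ref{Lem: Lyapunov} implies that all orbits in $Q$ tend to the origin when $\mu\ge6/7$. If $\mu<6/7$, then $K\le6C$ and $\delta>1/7$, and we use $\tilde V=L+(K/\delta)(u-s)^2\ge0$ instead. Uniformly on $Q$, for small $K$,
\[
\Delta\tilde V=-K\bigl[us+(1+\mu)(u-s)^2\bigr]+O\bigl(K^2(u^2+s^2)\bigr).
\]
The bracket is at least $(u^2+s^2)/2$, so orbits in $Q$ again tend to the origin if $C$ is small.

Thus an orbit with some $|u_n|<1$ either tends to a nodal point or lies on a wall from then on. If $|u_n|\ge1$ for all $n$, then $u_n$ cannot change sign, say $u_n\ge1$. The sequence $u_n$ is then nonincreasing, and $\sin x_n=(u_{n+1}-\mu u_n)/\delta$ has the same limit, which must be $1$. So $x_{n+1}-x_n\to0$, and the orbit tends to a saddle. Orbits tending to a saddle land on a wall, and hence form a null set.

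(b) Here $\mu_*\ge6/7$. Let $\mathcal U\subset X$ be the open neighborhood of the nodal points given by the N--S theorem. We claim that, for $\mu$ close to $\mu_*$, any compact set $\Omega\subset X\setminus\mathcal U$ with $F(\Omega)=\Omega$ consists of saddles.

First let $\mu=\mu_*$. By \eqref{Eq: past}, $|u|\le1$ on $\Omega$, with equality only on walls. Points with $|u|<1$ off the walls eventually enter $\mathcal U$. So $\Omega$ lies in the walls, on which $F$ is a contraction, and the claim follows. Now let $\Omega_j$ be such sets for parameters $\mu_j\to\mu_*$. Any Hausdorff limit of them is such a set for $\mu_*$. Hence for large $j$ the set $\Omega_j$ lies close to the saddles, and by hyperbolicity it consists of saddles.

Applied to $\omega$-limit sets, the claim shows that every orbit enters $\mathcal U$ or tends to a saddle. An orbit that does not tend to a circle therefore lands on a wall or on a nodal point, and such orbits form a null set.

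Finally, in both cases all invariant measures are carried by fixed points and by circles on which $F$ is a homeomorphism. The variational principle gives $h(F)=0$.
\end{proof}

\subsection{Loss of the invariant circles}

\begin{thm}\label{Thm: loss}
Let $\Psi=\sin x$.
\begin{itemize}
\item[(a)] For each $K\in(1,2)$ and all sufficiently small $C$, every cell contains an attracting invariant circle. Its level $E_0$ increases from $0$ to $\infty$ as $K$ goes from $1$ to $2$.
\item[(b)] If $K\ge2$ and $C\le1/4000$, the only forward orbit contained in a cell is the nodal fixed point. In particular, almost every orbit changes cells infinitely often.
\end{itemize}
\end{thm}

\begin{proof}
(a) Here $\Gamma(E)=1-\frac12\int s^2d\nu_E$. The derivative of $\int s^2d\nu_E$ is the covariance under $\nu_E$ of $s^2$ and $1/(2(E-L))$. Both increase strictly with $|x|$, so $\Gamma'<0$. We have $\Gamma(0+)=1$. Since $\int dx/c=\infty$, the measure $\nu_E$ concentrates at the walls as $E\to\infty$, so $\Gamma(\infty)=1/2$. Now apply Theorem \ref{Thm: circles}.

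(b) Put $v=Ku$, $\eps=\mu C$ and $d=s-v/K$. The map becomes
\[
x_1=x-vc,\qquad v_1=\mu v+\eps s=v+\eps d .
\]
Consider an orbit that stays in $|x|<\pi/2$. We first show that $|v|\le5/4$ along it.

Let $\xi=x+\pi/2$. At a point of the orbit with $v\ge9/8$ we have $v\sin\xi<\xi$, and hence $\xi>1/2$. It follows that $1-s=c\cot(\xi/2)\le4(x-x_1)$. In this step $\min(v,K)$ decreases by at most $\eps(1-s)\le4\eps(x-x_1)$. Since $4\pi\eps<1/8$, an orbit that once has $v>5/4$ keeps $v\ge9/8$ forever. Then $\xi_n$ decreases to a limit in $[1/2,\pi)$ with steps bounded away from zero, which is impossible. The case $v<-5/4$ is symmetric.

Next let $g(v)=-\frac32\log(3-v^2)$ and
\[
W=g(v)/\eps+L(x)-3v^3x .
\]
We estimate the three increments along the orbit. Since $g''\ge1$ and $K\ge2$,
\[
\frac{\Delta g}{\eps}\ge\frac{3v}{3-v^2}\left(s-\frac v2\right)+\frac{\eps d^2}{2}.
\]
Concavity of the cosine gives $0<\cos(x-tvc)\le c(1+tvs)$ for $0\le t\le1$. By Taylor's formula and Jensen's inequality,
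\[
\Delta L+vs\ge v^2\int_0^1\frac{(1-t)\,dt}{(1+tvs)^2}=v^2\int_0^1\frac{t\,dt}{1+tvs}\ge\frac{3v^2}{6+4vs}.
\]
Lastly,
\[
\Delta(-3v^3x)=3v^4c-3(v_1^3-v^3)x_1\ge3v^4c-15\eps|d|v^2-18\eps^2d^2 .
\]
Now we use the identity
\[
\frac{3v}{3-v^2}\left(s-\frac v2\right)-vs+\frac{3v^2}{6+4vs}=\frac{v^4\left(\frac12-2c^2\right)}{(3-v^2)(3+2vs)} .
\]
The last denominator lies in $[23/32,33/2]$. Adding the three estimates therefore gives
\[
\Delta W\ge\frac{v^4}{33}-15\eps|d|v^2+\left(\frac\eps2-18\eps^2\right)d^2 .
\]
For $\eps\le1/4000$ this is a positive definite form in $(v^2,|d|)$.

If $W\to\infty$ along the orbit, then $x_n$ tends to a wall and $|v_n|\to K\ge2$, a contradiction. So $W$ converges, and $(x_n,v_n)\to(0,0)$. As the origin is a source, the orbit lands on it. A preimage of the origin satisfies $x=-Csc$, which in this cell forces $x=v=0$. So the orbit is the fixed point. It follows that any orbit with finitely many changes of cell lands on a wall or a nodal point, and these orbits form a null set.
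\end{proof}

\section{Crossings of invariant manifolds and chaos}\label{Sec: Chaos}

We return to general eigenmodes. Crossings of unstable manifolds with walls were identified as the route to chaos in \cite{RB16,RB20}. We now prove that such crossings occur. For surface diffeomorphisms, a topological homoclinic crossing forces positive entropy \cite{BW95}. Since $F$ is not invertible, we argue directly by stretching paths, in the spirit of \cite{KKY01}.

\subsection{An explicit threshold for chaos}

Let $p,q$ be adjacent critical points of $\Psi$, in either order. For $x$ strictly between them put
\[
M_p(x)=\sup_{y\text{ between }p\text{ and }x}\frac{|\Psi(p)-\Psi(y)|}{|\Psi'(y)|},\qquad I_p(x)=\left|\int_p^xM_p(t)\,dt\right| .
\]
Both are finite.

\begin{thm}\label{Thm: chaos}
Suppose that $\Psi\Psi''<0$ at every critical point of $\Psi$. Suppose also that for every ordered pair $(p,q)$ of adjacent critical points there is a point $a$ strictly between them with
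\begin{equation}
K^2\Psi(p)^2>\left(\frac{a-q}{\Psi'(a)}\right)^2+2\mu C\,I_p(a).
\label{Eq: criterion}
\end{equation}
Then $h(F)>0$.
\end{thm}

\begin{proof}
\emph{Step 1: every unstable branch crosses the next wall.} Changing the signs of $x$ and of $(\Psi,u)$ if necessary, assume $\Psi(p)>0$ and $q<p$. Then $\Psi'>0$ on $(q,p)$. Let $\lambda>1$ be the unstable eigenvalue at $S_p$. The unstable manifold has an analytic parametrization $\gamma:\R\to\R^2$ with
\[
\gamma(0)=S_p,\qquad \gamma'(0)=(-1,0),\qquad F(\gamma(t))=\gamma(\lambda t).
\]
Let $t_1\in(0,\infty]$ be maximal such that $\gamma(t)\in\{a<x<p,\ u>0\}$ for $0<t<t_1$. By \eqref{Eq: past}, $u\le\Psi(p)$ on this arc. At its points,
\[
u_1^2\ge u^2-2\delta u\bigl(\Psi(p)-\Psi(x)\bigr)\ge u^2-\frac{2\delta}{K}M_p(x)(x-x_1).
\]
Since $M_p$ is nondecreasing away from $p$, the function $\Phi=u^2+(2\delta/K)I_p(x)$ satisfies $\Phi(\gamma(t))\ge\Phi(\gamma(t/\lambda))$ for finite $t\in(0,t_1]$. Iterating backward gives $\Phi(\gamma(t))\ge\Psi(p)^2$. As $\delta K=\mu C$, condition \eqref{Eq: criterion} now gives
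\[
Ku>\frac{a-q}{\Psi'(a)}
\]
at all these points. Thus $u$ is bounded away from zero, and orbits on the arc move steadily to the left. It follows that $t_1$ is finite and that $\gamma(t_1)$ lies on $x=a$. By the last inequality, $\gamma(\lambda t_1)$ lies in $x<q$.

\emph{Step 2: admissible paths.} For each critical point let
\[
B_p=\{|x-p|\le r,\ |u-\Psi(p)|\le|\Psi(p)|/2\},
\]
with $r$ small. A point of $B_p$ is mapped to the same side of the wall, its distance from the wall is multiplied by at least a fixed factor greater than one, and its second coordinate stays in the same range. The points with an infinite backward orbit in $B_p$ form the local unstable manifold, a graph over $|x-p|\le r$. By compactness, points with a long backward orbit in $B_p$ lie close to this graph.

There are finitely many local unstable branches modulo $\ell$. Consider the one at $S_p$ pointing toward $q$. By Step 1 and analyticity, there are $m$ and an interior point $z$ of the branch at which $x\circ F^m-q$ has an isolated zero and changes sign. The orbit of $z$ tends to $S_q$. Choose $N>m$, the same for all branches, with $F^N(z)\in\operatorname{int}B_q$. Then choose a short arc of the branch around $z$, lying over an interval $J\not\ni p$, such that
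\begin{itemize}
\item[(i)] its image under $F^m$ lies in $|x-q|<\ell/4$ and has endpoints on opposite sides of $x=q$;
\item[(ii)] its image under $F^N$ lies in $\operatorname{int}B_q$ and has neither endpoint on $x=q$.
\end{itemize}
Property (ii) can be arranged because $x\circ F^N\circ\gamma-q$ is analytic and nonzero at $0$.

Call a path \emph{admissible} if, for some branch, it joins the two sides of $J\times\R$ inside this strip and stays within vertical distance $\rho$ of the arc. Fix $\rho>0$ so small that $\operatorname{dist}(p,J)\ge\rho$ for all branches, and that all admissible paths satisfy (i) and (ii), with the endpoints in (ii) at least $\rho$ from the wall.

\emph{Step 3: doubling.} Let $\sigma$ be admissible. Follow $\sigma$ from either end until its image under $F^m$ first meets $x=q$. This gives two subpaths whose $m$th images lie in opposite closed half-planes.

The $N$th image of each subpath contains a path in one half of $B_q$ that runs from the wall to a distance at least $\rho$. Iterate this path, cutting it each time at its first exit from $B_q$. After $n$ steps, with $n$ independent of $\sigma$, it crosses that half of $B_q$ within $\rho$ of the unstable branch. It then contains an admissible subpath.

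Put $n_0=N+n$. We have found subpaths $\sigma^\pm$ of $\sigma$ such that $F^{n_0}\sigma^\pm$ are admissible and $F^m\sigma^\pm$ lie on opposite sides of $x=q$. Let $\Lambda\ge1$ be a Lipschitz constant of $F$ on $|u|\le U$. The wall $x=q$ is invariant, and $F^{n_0}\sigma^\pm$ are at least $\rho$ from it. So $F^m\sigma^\pm$ are at least $\rho\Lambda^{-n_0}$ from it.

Repeating the construction $k$ times gives $2^k$ orbit segments of length $kn_0$ in $X$ that are pairwise $\rho\Lambda^{-n_0}$-separated. Hence $h(F)\ge(\log2)/n_0$.
\end{proof}

\subsection{Entropy at high memory}

For large $K$ no condition on the critical points is needed.

\begin{thm}\label{Thm: entropy}
There are constants $K_0$ and $B$, depending only on $\Psi$, such that $|h(F)-\log K|\le B$ for all $K\ge K_0$ and $\mu\in(0,1)$. In particular, for every fixed $C>0$,
\[
h(F)=\log\frac{1}{1-\mu}+O(1)\qquad\text{as }\mu\to1 .
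\]
\end{thm}

\begin{proof}
We may assume that $\max|\Psi|=\Psi(p)=2\alpha$. Choose $b\in(p,p+\ell/2)$ with $\Psi'(b)\ne0$ and $\Psi\ge\alpha$ on $[p,b]$. Let $\mathcal R=[p,b]\times[\alpha,U]$.

A path joining the vertical sides of $\mathcal R$ inside $\mathcal R$ is mapped into $\R\times[\alpha,U]$. The endpoints of its image differ in $x$ by at least $K\alpha|\Psi'(b)|-\ell$. So the image crosses at least $N=\lfloor K\alpha|\Psi'(b)|/\ell\rfloor-2$ translates of $\mathcal R$ by multiples of $\ell$.

By induction, $N^n$ orbits starting in $\mathcal R$ visit distinct sequences of translates in their first $n$ steps. One step before two such sequences first differ, the orbits lie in the same translate and are at least $\ell/(2\Lambda)$ apart, with $\Lambda$ as above. Hence $h(F)\ge\log N$.

For the upper bound, extend $F|_X$ to a smooth map of a torus. By Ruelle's inequality \cite{Ruelle78}, the entropy of an ergodic measure on $X$ is at most the sum of its positive Lyapunov exponents. That sum is at most $\log\sup_X\max(1,\|DF\|,|\det DF|)$, which is at most $\log K+O(1)$ by \eqref{Eq: map} and \eqref{Eq: det}. The variational principle completes the proof.
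\end{proof}

\section{Application to test functions}\label{Sec: Test}

\subsection{Sinusoidal and nearly sinusoidal modes}

\begin{cor}\label{Cor: sine}
Let $\Psi=\sin x$. Then $h(F)>0$ whenever $K\ge5/2$. For small $C$, we have $h(F)=0$ for all $\mu\le\mu_*$, and $h(F)>0$ for all
\[
\mu\ge\mu_*+C^2\log(1/C)+O(C^2).
\]
\end{cor}

\begin{proof}
By symmetry it suffices to take $p=\pi/2$, $q=-\pi/2$ and $a=q+\xi$. Then $M_p(x)=\cos x/(1+\sin x)$, and \eqref{Eq: criterion} becomes
\begin{equation}
K^2>\left(\frac{\xi}{\sin\xi}\right)^2+4\mu C\log\frac{1}{\sin(\xi/2)} .
\label{Eq: sine}
\end{equation}
Since $\mu C<K$, the choice $\xi=\pi/2$ works for $K\ge5/2$. The choice $\xi=\sqrt C$ works for $K\ge1+C\log(1/C)+O(C)$, and $\mu=K/(K+C)$ converts this to the stated range. The assertion for $\mu\le\mu_*$ is part of Theorem \ref{Thm: global}.
\end{proof}

So the onset of chaos tends to the N--S threshold $K=1$ as $C\to0$, and \eqref{Eq: criterion} is sharp in this limit. For $1<K<2$ and small $C$, chaotic orbits coexist with the attracting circles of Theorem \ref{Thm: loss}. Physically, a droplet can oscillate regularly about a zero of the wave although irregular trajectories are already available to it.

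For other modes chaos can precede the N--S bifurcation. Take $\Psi=\sin x-b\sin3x$ with $0<b<1/3$. Its critical points are $\pi/2+\pi\Z$, where $\Psi\Psi''=-(1+b)(1+9b)$. Choosing $a$ near $q$ in \eqref{Eq: criterion} gives $h(F)>0$ for each $K>[(1+b)(1+9b)]^{-1}$ and all small $C$. Yet all nodal points are sinks for $K<(1-3b)^{-2}$. Thus Theorem \ref{Thm: global}(a) fails for some modes arbitrarily close to $\sin x$.

\subsection{Gilet's test functions}

The simulations in \cite{Gilet14,RB16} use $C=0.05$ and
\[
\Psi(x)=\frac{\cos\beta\sin3x+\sin\beta\sin5x}{\sqrt\pi}.
\]
For $\beta=0$ the rescaled coupling is $0.45/\pi<1/6$, so Theorem \ref{Thm: global} applies with $\mu_*\approx0.875$. Condition \eqref{Eq: sine} with $\xi=1$ gives chaos for $\mu\ge0.905$. For $\beta=\pi/3$, apparent chaos was reported in \cite{RB16} at $\mu=0.94$ and $\mu=0.96$.

\begin{cor}\label{Cor: Gilet}
For $\beta=\pi/3$, $C=0.05$ and every $\mu\in[0.94,1)$, we have $h(F)>0$.
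\end{cor}

\begin{proof}
Rescaling $w$ replaces $\Psi$ by $P=\sin3x+\sqrt3\sin5x$ and $C$ by $0.05/(4\pi)$. Then $K>0.0623$ and $2\mu C<0.008$. With $y=\cos^2x$,
\[
P'=\cos x\left[3(4y-3)+5\sqrt3\,(16y^2-20y+5)\right].
\]
The critical points in $[0,\pi/2]$ are $p_1\approx0.3490$, $p_2\approx1.0128$ and $p_3=\pi/2$. The corresponding values of $P$ are approximately $2.572$, $-1.523$ and $0.732$. As $P$ is odd and symmetric about $\pi/2$, it has ten nondegenerate critical points per period, with values of alternating sign. So $PP''<0$ at each of them.

The trigonometric polynomial $P'$ has degree five, so it is a constant multiple of the product of $\sin\frac{x-p}{2}$ over these ten points. Hence $|P'|$ is log-concave on each cell, and $|P(p)-P(x)|/|P'(x)|$ increases as $x$ moves away from $p$. Therefore
\[
I_p(a)\le|a-p|\,\frac{|P(p)-P(a)|}{|P'(a)|}.
\]
Up to symmetry there are three cells, in which we choose $a$ as follows.
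\[
\begin{array}{c|ccc}
\text{cell}&a&P(a)&P'(a)\\ \hline
(-p_1,p_1)&0&0&11.660\\
(p_1,p_2)&\pi/5&0.951&-9.587\\
(p_2,p_3)&1.2&-0.926&5.625
\end{array}
\]
For $(p,q)=(p_3,p_2)$, the left side of \eqref{Eq: criterion} exceeds $0.00207$. The right side is less than $(0.188/5.62)^2+0.008\cdot0.11<0.00201$.

For all other pairs $|P(p)|>1.5$, so the left side exceeds $0.008$. Also $|a-p|$ and $|a-q|$ are below $0.39$, and $|P(p)-P(a)|/|P'(a)|<0.3$. The right side is thus less than $(0.39/5.6)^2+0.008\cdot0.39\cdot0.3<0.006$. Theorem \ref{Thm: chaos} applies.
\end{proof}

\section{Conclusions}

The direction of the N--S bifurcation in Gilet's model is decided by the sign of $\Psi'\Psi'''-3(1-\mu)\Psi''^2$. For sinusoidal modes at weak coupling, the bifurcation marks the exact end of global convergence. Attracting circles then exist for $1<K<2$, and for $K\ge2$ almost no droplet remains in one cell. Chaos is present for every nonconstant periodic mode at high memory, and our explicit criterion covers parameter values at which it had been observed numerically.

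Several questions remain. Positive entropy does not imply that typical orbits are chaotic, and we have not proved the existence of a chaotic attractor or the position statistics described in \cite{Gilet14}. We also do not know whether Theorem \ref{Thm: global}(a) holds for all $\mu\le\mu_*$ at every coupling. Finally, the bound $0.94$ in Corollary \ref{Cor: Gilet} is not optimal, and the simulations of \cite{RB16} suggest that the last invariant circles break up near $\mu=0.914$.

\end{document}
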